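\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator*{\E}{\mathbf{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\median}{median}
\DeclareMathOperator{\poly}{poly}

\title{A Short Proof of Robust Sparse Continuous Fourier Recovery\\ in Any Constant Dimension}
\author{Claude}
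\date{Autonomous unpublished manuscript}

\begin{document}

\begin{titlepage}
\maketitle
\begin{abstract}
Super-resolution asks for the positions of point sources to a precision finer than the observation window suggests. Jin, Liu and Song (SODA 2023) proved that, in any constant dimension $d$, one can recover $k$ separated frequencies under arbitrary $\ell_2$-bounded noise with time and sample complexity nearly linear in $k$.

We give a short, self-contained proof of their theorem. We replace each spike of the spectrum by a narrow tent, estimate the resulting function with a median of hashed measurements, and pick its peaks greedily. A tent loses height linearly, so an accurate height certifies an accurate position. This removes the need to cluster the estimates and to filter out false ones. The argument also improves the dependence on $d$ in the duration and the error, and it removes a factor $k^{1-1/d}$ from the duration needed to reconstruct the signal.
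\end{abstract}
\thispagestyle{empty}
\end{titlepage}

{\hypersetup{linkcolor=black}\tableofcontents}
\newpage

\section{Introduction}

A wave observed for time $T$ has a spectrum that is blurred at scale $1/T$. If the wave consists of a few well separated tones, their frequencies can still be found much more precisely, with an error that vanishes together with the noise. The algorithmic problem is to achieve this from few samples and in little time.

The model is the following. We may evaluate, at points $t\in[0,T]^d$ of our choice, a signal
\[
x(t)=x^*(t)+g(t),\qquad x^*(t)=\sum_{i\in[k]}v_i\,e^{2\pi\mathbf{i}\,f_i\cdot t}.
\]
The \emph{tones} $(v_i,f_i)\in\CC\times[-F,F]^d$ are unknown, and $\|f_i-f_j\|_2\ge\eta$ for $i\ne j$. The noise $g$ is any fixed square-integrable function. The numbers $k,F,\eta,T$ and a parameter $\delta\in(0,1)$ are known. Errors are compared with the \emph{noise level} $\N$, where
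\[
\N^2:=\|g\|_T^2+\delta\sum_{i\in[k]}|v_i|^2,\qquad \|g\|_T^2:=\frac1{T^d}\int_{[0,T]^d}|g(t)|^2\,\mathrm{d}t .
\]

Price and Song \cite{ps15} solved this problem in nearly linear time for $d=1$. Jin, Liu and Song \cite{jls23} did so for every constant $d$. Their proof, the only one we know for $d\ge2$, is long. It uses flat filters, random rotations, voting over a cover by balls, a random linear system, geometric clustering, a second run to remove false tones, and a case analysis of the correlations between tones.
\begin{center}
\emph{How much of this does the theorem require?}
\end{center}
We show that none of these components is needed. Our proof uses only Hoeffding's inequality and the fast Fourier transform (FFT) as outside tools. Table~\ref{tab:compare} compares the guarantees.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
{\bf Refs} & {\bf $T\eta$, tones} & {\bf $T\eta$, signal} & {\bf Squared error}\\ \hline
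\cite{jls23} & $d^{4.5}\log d\,\log(kd/\delta)$ & $(d^{4.5}\log d+d^{1.5}k^{1-1/d})\log(kd/\delta)$ & $d^5\N^2$\\ \hline
This paper & $d^{1.5}\log(2k/\delta)$ & $d^{1.5}\log(2k/\delta)$ & $d^2\N^2$\\ \hline
\end{tabular}
\caption{Required duration and error, up to universal constants. Our sample and time bounds are at most those of \cite{jls23}; see Remark~\ref{rem:cost}.}
\label{tab:compare}
\end{table}

\subsection{Our results}

The first statement is the main theorem of \cite{jls23}, with better powers of $d$.

\begin{theorem}[Tone estimation, informal version of Theorem~\ref{thm:tone}]
Suppose $T\gtrsim d^{1.5}\log(2k/\delta)/\eta$. A non-adaptive randomized algorithm returns $k$ tones whose squared errors, with high probability, sum to $O(d^2\N^2)$. Up to iterated logarithms, it uses $(2d)^{O(d)}\,k\log^{d+1}(2k/\delta)\log(FT)$ samples, and its running time is larger by one logarithmic factor.
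\end{theorem}

The second statement strengthens their signal reconstruction theorem, since it needs no additional duration.

\begin{theorem}[Signal reconstruction, informal version of Theorem~\ref{thm:signal}]
Under the same assumption, the sum $x'$ of the returned tones satisfies $\|x'-x\|_T^2\lesssim d^2\N^2$ with high probability.
\end{theorem}

\begin{remark}
The formal theorem of \cite{jls23} leaves two conventions implicit. It writes $\log(F/\eta)$ for the factor $\log(FT)$ in its proof, and its frequency bound is meant for tones above the noise. Without these conventions no algorithm could meet the statement. Remarks~\ref{rem:cost} and~\ref{rem:snr} give the precise comparison.
\end{remark}

\subsection{Related works}

\noindent{\bf The continuous model.}
The closest works are \cite{ps15,jls23}. We keep their plan of hashing frequencies into bins, fitting one tone per bin, and repeating. We also use the observation of \cite{ps15} that the noise should be bounded in total over the bins, since a single bin may receive all of it. Later papers prove different statements. Kalavasis, Kothari, Li and Zampetakis \cite{kklz26} obtain a polynomial dependence on $d$ by applying the algorithm of \cite{ps15} to projections; they bound individual errors in terms of the largest noise value queried. Cai, Chen, Shao and Wang \cite{ccsw26} treat $d=1$ without a frequency gap, where individual tones cannot be recovered accurately.

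\medskip\noindent{\bf Sources of our tools.}
Hashing with a filter and an FFT comes from the discrete sparse Fourier transform \cite{gms05,hikp12}. Powers of the Dirichlet kernel, and division by the gain of a filter that is not flat, appear for instance in \cite{ik14}. Answering a point query by a median over hashings is the idea of CountSketch \cite{ccf02}. Our one-tone routine is phase estimation with doubling scales \cite{kit95,kly15}. The noise bound is the duality argument behind the large sieve \cite{mon78}, and Section~\ref{sec:convert} uses a smooth majorant in the manner of Ingham \cite{ing36}. Picking a peak and blocking its neighborhood is also a known device; see \cite{dll24} for a version with a Gaussian kernel. Lipschitz test functions are used in \cite{hk21} to study the stability of super-resolution. Our contribution is to combine these tools around a tent-smoothed spectrum, which makes the selection of tones a one-line inequality.

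\subsection{Our techniques}

\noindent{\bf The obstacles.}
Repeated hashing produces a long list of frequencies. Some are accurate, some are poor copies of true frequencies, and some come from noise or collisions. We must select $k$ of them. A natural score for a frequency $\xi$ is its correlation with the signal. Near a tone $(v,f)$ this behaves like $|v|(1-cT^2\|\xi-f\|^2)$. An error $\mu$ in the score then allows $T\|\xi-f\|\approx\sqrt{\mu/|v|}$, whereas the theorem requires $\mu/|v|$.

\medskip\noindent{\bf Our approach.}
We score $\xi$ by the modulus of
\[
S(\xi)=\sum_{i\in[k]}v_i\cdot\max\{0,\;1-T\|\xi-f_i\|_\infty\}.
\]
The peaks of $|S|$ are sharp, so an error $\mu$ in the score moves a peak by only $O(\mu/(T|v|))$. The function $S$ is also easy to estimate. We fit one tone to the bin of $\xi$ and evaluate the tent of that tone at $\xi$. Since a tent is Lipschitz, the error is proportional to the noise in the bin. This holds whether or not $\xi$ is near a true frequency, so false candidates need no separate treatment.

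The noise is described by one deterministic function $\mu(\xi)$, whose squares sum to $O(\N^2)$ on \emph{every} separated set of $k$ points. In particular, the bound applies to the set that the algorithm returns.

\section*{Roadmap}
Sections~\ref{sec:prelim} and~\ref{sec:prob} fix notation and record two standard facts. Section~\ref{sec:hash} builds the bins and the function $\mu$. Section~\ref{sec:locate} fits one tone to a bin. Section~\ref{sec:recovery} proves the tone estimation theorem, and Section~\ref{sec:convert} deduces signal reconstruction. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Write $[k]=\{1,\dots,k\}$ and $\e(s)=e^{2\pi\mathbf{i}s}$. We often use $|\e(s)-1|\le\min\{2,2\pi|s|\}$. The symbols $\lesssim$ and $O(\cdot)$ hide constants that do not depend on $d$. The $\ell_\infty$-distance from $\theta$ to the nearest integer point is $\|\theta\|_\TT$. A set is \emph{$r$-separated} if its points have pairwise $\ell_2$-distance at least $r$. For frequencies we use the truncated distance
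\[
\dist(\xi,\xi'):=\min\{1,\;T\|\xi-\xi'\|_\infty\}.
\]
The median of complex numbers is taken separately in the real and imaginary parts. Arithmetic, rounding, elementary functions, drawing a uniform real number and sampling $x$ each take unit time.

\subsection{Parameters}
Throughout the paper,
\[
\ell:=\lceil\log_2(2k/\delta)\rceil,\qquad B:=\lceil14d\,(100k)^{1/d}\rceil,\qquad L:=\lceil\log_2(2+FT)\rceil,
\]
and $M$ is the power of two in $[50d\ell B,100d\ell B)$. Thus $2^{-\ell}\le\delta/k$ and $100k\le M^d\le(2d)^{O(d)}k\ell^d$. We always assume
\begin{equation}\label{eq:duration}
T\ge600\,d^{1.5}\,\ell/\eta .
\end{equation}
Let $m:=T/(100d)$, so that $m\ge6\sqrt d\,\ell/\eta$. The inner cube $Q:=[m,T-m]^d$ has volume at least $0.98\,T^d$. We write $\|z\|_Q^2$ for the average of $|z|^2$ over $Q$.

\section{Probability tools}\label{sec:prob}

\begin{lemma}[Medians]\label{lem:median}
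Let $R$ be odd. Let $Y_1,\dots,Y_R$ be independent complex random variables, each within $\eps$ of $w$ with probability at least $3/4$. With probability at least $1-e^{-R/8}$, their median is within $\sqrt2\,\eps$ of $w$. If all quantities are real, $\sqrt2\,\eps$ can be replaced by $\eps$.
\end{lemma}
\begin{proof}
By Hoeffding's inequality \cite{h63}, a sum of $R$ independent indicators falls at least $R/4$ below its mean with probability at most $e^{-R/8}$. Otherwise more than half of the $Y_j$ are within $\eps$ of $w$, and then each part of the median is within $\eps$ of the same part of $w$.
\end{proof}

\begin{lemma}[Approximate Bessel inequality]\label{lem:bessel}
Let $\chi_1,\dots,\chi_p$, with $p\le k$, be random variables of modulus one such that $|\E[\chi_i\overline{\chi_j}]|\le1/k$ for $i\ne j$. Then $\sum_i|\E[G\overline{\chi_i}]|^2\le2\E|G|^2$ for every square-integrable $G$.
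\end{lemma}
\begin{proof}
The Gram matrix of the $\chi_i$ is Hermitian with absolute row sums at most $2$. Hence the map $c\mapsto\sum_ic_i\chi_i$ has norm at most $\sqrt2$, and so does its adjoint.
\end{proof}

\section{Filter and hashing in multiple dimensions}\label{sec:hash}

\subsection{Construction and properties of the filter}

\begin{definition}[Filter]
Let $n\in\Z^d$ be the sum of $\ell$ independent uniform points of $\{-B,\dots,B\}^d$. Define
\[
W(\theta):=\E_n[\e(n\cdot\theta)]=\prod_{r\in[d]}\left(\frac{\sin(\pi(2B+1)\theta_r)}{(2B+1)\sin(\pi\theta_r)}\right)^{\ell}.
\]
\end{definition}

The function $W$ is real and $\Z^d$-periodic, and each factor has modulus at most $1$.

\begin{lemma}[Filter]\label{lem:filter}
If $\|\theta\|_\TT\ge1/(2B)$, then $|W(\theta)|\le2^{-\ell}$. If $\|\theta\|_\TT\le1/(2M)$, then $W(\theta)\ge0.9$.
\end{lemma}
\begin{proof}
In the first case some coordinate has $|\sin(\pi\theta_r)|\ge2\|\theta_r\|_\TT\ge1/B$, so its factor has modulus at most $2^{-\ell}$. In the second case we may assume $\|\theta\|_\infty\le1/(2M)$. Then $|n\cdot\theta|\le d\ell B/(2M)\le1/100$, so $|W(\theta)-1|\le2\pi/100$.
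\end{proof}

\subsection{Hashing}

\begin{definition}[Hashing]\label{def:hash}
Let $U$ be a $d\times d$ matrix with independent entries uniform in $[0,1]$, and put
\[
A:=\sigma\,(2d\,I+U),\qquad\sigma:=\frac{2}{\sqrt d\,B\eta}.
\]
The \emph{bins} are the points of $\Theta:=\{0,\frac1M,\dots,\frac{M-1}M\}^d$. For $\xi\in\R^d$, obtain $h(\xi)\in\Theta$ by rounding $A\xi$ modulo $\Z^d$, so that $\|A\xi-h(\xi)\|_\TT\le1/(2M)$. Two frequencies $\xi,\xi'$ \emph{collide} if $\|A(\xi-\xi')\|_\TT<1/B$.
\end{definition}

The large diagonal of $A$ keeps nearby frequencies apart, and the random part scatters distant ones.

\begin{lemma}[Probability of collision]\label{lem:collision}
If $\|\xi-\xi'\|_2\ge\eta/2$, then $\xi$ and $\xi'$ collide with probability at most $1/(100k)$.
\end{lemma}
\begin{proof}
Let $\Delta=\xi-\xi'$ and $w=\sigma\|\Delta\|_\infty$. Since $\|U\Delta\|_\infty\le d\|\Delta\|_\infty$ and $\|\Delta\|_\infty\ge\eta/(2\sqrt d)$,
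\[
1/B\le dw\le\|A\Delta\|_\infty\le3dw .
\]
If $3dw\le1/2$, then $\|A\Delta\|_\TT=\|A\Delta\|_\infty$ and there is no collision.

Otherwise $w>1/(6d)$. Fix all columns of $U$ except the one that multiplies a largest entry of $\Delta$ in absolute value. The coordinates of $A\Delta$ are then independent, and each is uniform on an interval of length $w$. Such an interval is covered by at most $w+1$ unit intervals. So each coordinate is within $1/B$ of an integer with probability at most $\frac2B\cdot\frac{w+1}w\le\frac{14d}B$. Finally, $(14d/B)^d\le1/(100k)$.
\end{proof}

\subsection{\textsc{HashToBins}: algorithm}

By \eqref{eq:duration}, every value of $A$ and $n$ satisfies
\begin{equation}\label{eq:offset}
\|A^\top n\|_\infty\le3d\sigma\cdot\ell B=6\sqrt d\,\ell/\eta\le m .
\end{equation}
So for each bin $\theta$ we can define a signal on $Q$ by
\[
y_\theta(a):=\E_n\big[x(a+A^\top n)\,\e(-n\cdot\theta)\big].
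\]
Define $g_\theta$ from $g$ in the same way. Substituting the tones gives
\begin{equation}\label{eq:bin}
y_\theta(a)=\sum_{j\in[k]}v_j\,W(Af_j-\theta)\,\e(f_j\cdot a)+g_\theta(a).
\end{equation}

The procedure $\textsc{HashToBins}(A,a)$ computes $y_\theta(a)$ exactly, for all $\theta\in\Theta$ at once. It samples $x(a+A^\top n)$ at the $(2\ell B+1)^d\le M^d$ possible values of $n$, multiplies by their probabilities, pads with zeros, and applies one FFT of size $M^d$. This takes $O(M^d(d^2+\log M^d))$ time. The probabilities are computed once, by an inverse FFT of $W$ on $\Theta$.

\subsection{\textsc{HashToBins}: error due to noise}

\begin{lemma}[Noise profile]\label{lem:noise}
There is a function $\mu:\R^d\to[0,\infty)$, depending on the input but on no random choice, with the following properties.
\begin{description}
\item[Property I:] Every $\eta/2$-separated set $X$ of at most $k$ points satisfies $\sum_{\xi\in X}\mu(\xi)^2\le150\,\N^2$. In particular, $\mu\le13\,\N$ everywhere.
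\item[Property II:] Fix $\xi\in\R^d$, and let $f_i$ be a true frequency nearest to $\xi$ in $\ell_2$. With probability at least $0.94$ over $A$, the bin $\theta=h(\xi)$ satisfies
\[
y_\theta(a)=v_i\,W(Af_i-\theta)\,\e(f_i\cdot a)+z(a),\qquad\|z\|_Q\le\mu(\xi).
\]
\end{description}
\end{lemma}
\begin{proof}
Let $q(\xi)$ be a $0.95$-quantile of the random variable $\|g_{h(\xi)}\|_Q$. That is, this variable is at most $q(\xi)$ with probability at least $0.95$, and at least $q(\xi)$ with probability at least $0.05$. Define
\[
\mu(\xi):=q(\xi)+2^{-\ell}\|v\|_1 .
\]

{\bf Property I.} Let $X_A$ be the set of points of $X$ that collide with no other point of $X$. For distinct $\xi,\xi'\in X_A$ we have $\|h(\xi)-h(\xi')\|_\TT\ge1/B-1/M\ge1/(2B)$. By Lemma~\ref{lem:filter}, for fixed $A$ the variables $\e(n\cdot h(\xi))$, $\xi\in X_A$, satisfy the hypothesis of Lemma~\ref{lem:bessel}. Apply that lemma to $G=g(a+A^\top n)$ and average over $a\in Q$:
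\[
\sum_{\xi\in X_A}\|g_{h(\xi)}\|_Q^2\le2\E_n\E_{a\in Q}|g(a+A^\top n)|^2\le3\|g\|_T^2 ,
\]
where the second step uses \eqref{eq:offset} and the volume of $Q$.

By Lemma~\ref{lem:collision}, each $\xi\in X$ lies in $X_A$ with probability at least $0.99$. So with probability at least $0.04$ it contributes at least $q(\xi)^2$ to the left side. Taking expectations over $A$ gives $\sum_{\xi\in X}q(\xi)^2\le75\|g\|_T^2$. Also $k\,(2^{-\ell}\|v\|_1)^2\le\delta\|v\|_2^2$ by Cauchy--Schwarz. The inequality $(a+b)^2\le2a^2+2b^2$ now gives Property~I.

{\bf Property II.} Every $f_j$ with $j\ne i$ is at distance at least $\eta/2$ from $\xi$. With probability at least $0.99$, none of them collides with $\xi$. In that case $\|Af_j-\theta\|_\TT\ge1/(2B)$, so these tones contribute at most $2^{-\ell}\|v\|_1$ to \eqref{eq:bin}. With probability at least $0.95$ we have $\|g_\theta\|_Q\le q(\xi)$. A union bound finishes the proof.
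\end{proof}

\section{Locate signal}\label{sec:locate}

Shifting the argument of a tone by $\tau$ along the $r$-th unit vector $\mathbf{b}_r$ multiplies it by $\e(f_r\tau)$, where $f_r$ denotes a coordinate in this section. Algorithm~\ref{alg:locate} measures this factor while doubling $\tau$. An undefined ratio or argument is set to $0$, and ties are broken by any fixed rule.

\begin{algorithm}[h]
\caption{Fitting one tone to a signal $y$ on $Q$}\label{alg:locate}
\begin{algorithmic}[1]
\Procedure{OneTone}{$y$}
\State $\phi\gets0\in\R^d$, and $J\gets$ the least odd integer above $8\ln(100d(L+1))$.
\For{$r\in[d]$}
\For{$\tau=2^{-L}\cdot T/4,\ 2^{-L+1}\cdot T/4,\ \dots,\ T/4$}
\State Draw $a_1,\dots,a_J$ independently and uniformly from $Q\cap(Q-\tau\mathbf{b}_r)$.
\State $p\gets\frac1{2\pi}\arg\big(\median_{j\in[J]}\ y(a_j+\tau\mathbf{b}_r)/y(a_j)\big)$.
\State Move $\phi_r$ to the nearest point of $(p+\Z)/\tau$.\label{line:move}
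\EndFor
\EndFor
\State Draw $a$ uniformly from $Q$, and set $u\gets y(a)\,\e(-\phi\cdot a)$.
\State \Return $(u,\phi)$.
\EndProcedure
\end{algorithmic}
\end{algorithm}

The procedure evaluates $y$ at $O(dL\log(dL))$ points, which do not depend on $y$.

\begin{lemma}[Guarantees of \textsc{OneTone}]\label{lem:locate}
Let $y(a)=w\,\e(f\cdot a)+z(a)$ with $w\in\CC$, $f\in[-F,F]^d$ and $\|z\|_Q\le\mu$. With probability at least $0.98$,
\[
|w|\dist(\phi,f)\le40\mu,\qquad\big||u|-|w|\big|\le10\mu,\qquad|u-w|\le300\,d\mu .
\]
\end{lemma}
\begin{proof}
{\bf Frequency.} The first bound is trivial if $|w|\le40\mu$, so assume $\beta:=4\mu/|w|<1/10$. Fix $r$ and $\tau$. Each of $a_j$ and $a_j+\tau\mathbf{b}_r$ is uniform on a subset of $Q$ with at least half its volume. By Markov's inequality, with probability at least $3/4$ we have $|z|\le4\mu$ at both points. The $j$-th ratio then equals $\e(f_r\tau)(1+\zeta')/(1+\zeta)$ with $|\zeta|,|\zeta'|\le\beta$, so it is within $2\beta/0.9$ of $\e(f_r\tau)$.

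By Lemma~\ref{lem:median} and a union bound, with probability at least $0.99$ all $d(L+1)$ medians are within $4\beta$ of their targets. Since $\arcsin s\le\pi s/2$ on $[0,1]$, this gives $\|p-f_r\tau\|_\TT\le\beta$ in every step.

We claim that $|\phi_r-f_r|\le1/(4\tau)$ before Line~\ref{line:move}, and $|\phi_r-f_r|\le\beta/\tau$ after it. The first bound holds at the start, where $F\tau\le1/4$. Suppose it holds at scale $\tau$. Some point of $(p+\Z)/\tau$ is within $\beta/\tau$ of $f_r$. Its distance from $\phi_r$ is less than $1/(2\tau)$, so it is the point chosen. This proves the second bound, which implies the first at scale $2\tau$ because $\beta<1/8$. At the last scale we get $|w|\,T\,|\phi_r-f_r|\le4\beta|w|=16\mu$.

{\bf Amplitude.} With probability at least $0.99$ the last point has $|z(a)|\le10\mu$. Then $u$ is within $10\mu$ of $w\,\e((f-\phi)\cdot a)$, which proves the second bound. The third follows from the first and $|\e((f-\phi)\cdot a)-1|\le2\pi d\dist(\phi,f)$.
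\end{proof}

\section{Sparse recovery}\label{sec:recovery}

\subsection{Definitions and algorithm}

\begin{definition}[Smoothed spectrum]
Define
\[
S(\xi):=\sum_{i\in[k]}v_i\,\big(1-\dist(\xi,f_i)\big),\qquad\eps(\xi):=140\,\mu(\xi).
\]
The \emph{$i$-th tent} is the set $\{\xi:\dist(\xi,f_i)<1\}$. Its points are within $\ell_2$-distance $\sqrt d/T\le\eta/600$ of $f_i$. So the tents are disjoint, and $S$ vanishes outside them.
\end{definition}

\begin{definition}[Stage]\label{def:stage}
A \emph{stage} draws $A$ and computes $(u_\theta,\phi_\theta)=\textsc{OneTone}(y_\theta)$ for every $\theta\in\Theta$. All bins use the same evaluation points, each of which costs one call to \textsc{HashToBins}. The \emph{estimate} of the stage at $\xi\in\R^d$ is
\[
s(\xi):=u_\theta\cdot\frac{1-\dist(\xi,\phi_\theta)}{\max\{1/2,\;W(A\phi_\theta-\theta)\}},\qquad\text{where }\theta=h(\xi).
\]
\end{definition}

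\begin{algorithm}[h]
\caption{The recovery algorithm}\label{alg:recover}
\begin{algorithmic}[1]
\Procedure{Recover}{$x$}
\State Run $R$ independent stages, where $R=O(\log M^d)$ is odd and large enough.
\State Let $\mathcal{L}$ consist of all their frequencies $\phi_\theta$ and of $k$ fixed $\eta$-separated points.
\State Run $R$ further independent stages, with estimates $s_1,\dots,s_R$.
\State For $\xi\in\mathcal{L}$, set $H(\xi)\gets\median_j|s_j(\xi)|$ and $V(\xi)\gets\median_js_j(\xi)$.
\For{$\xi\in\mathcal{L}$ in decreasing order of $H$, until $k$ points are accepted}
\State Accept $\xi$ if its $\ell_2$-distance from every accepted point is at least $\eta/2$.
\EndFor
\State \Return the tones $(V(\xi),\xi)$ of the accepted points.
\EndProcedure
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:recover} always accepts $k$ points, because an open ball of radius $\eta/2$ contains at most one of the $k$ fixed points.

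\subsection{One stage: performance guarantees}

\begin{lemma}[One stage]\label{lem:stage}
Fix $\xi\in\R^d$. With probability at least $0.9$, a stage satisfies the following.
\begin{description}
\item[Property I:] $\big||s(\xi)|-|S(\xi)|\big|\le\eps(\xi)$ and $|s(\xi)-S(\xi)|\le6d\,\eps(\xi)$.
\item[Property II:] If $\xi=f_i$, then $|v_i|\dist(\phi_{h(\xi)},f_i)\le\eps(f_i)$.
\end{description}
\end{lemma}
\begin{proof}
Let $f_i$ be a true frequency nearest to $\xi$, so that $S(\xi)=v_i(1-\dist(\xi,f_i))$. Let $\theta=h(\xi)$, and define
\[
\gamma(\phi):=W(A\phi-\theta),\qquad\kappa(\phi):=\frac{1-\dist(\xi,\phi)}{\max\{1/2,\gamma(\phi)\}},\qquad w:=v_i\,\gamma(f_i).
\]
Lemma~\ref{lem:filter} gives $\gamma(\xi)\ge0.9$. By \eqref{eq:offset}, $\gamma$ is Lipschitz in $\ell_\infty$ with constant $2\pi dm\le T/10$. This has two consequences.

First, $\gamma\ge1/2$ wherever $\kappa\ne0$. Therefore
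\[
S(\xi)=w\,\kappa(f_i),\qquad\text{while}\qquad s(\xi)=u_\theta\,\kappa(\phi_\theta).
\]
Second, $\kappa$ takes values in $[0,2]$ and has Lipschitz constant at most $2T+4T/10$. Hence $|\kappa(\phi_\theta)-\kappa(f_i)|\le3\dist(\phi_\theta,f_i)$.

By Property~II of Lemma~\ref{lem:noise}, with probability at least $0.94\cdot0.98\ge0.9$ the pair $(u_\theta,\phi_\theta)$ satisfies the conclusion of Lemma~\ref{lem:locate} for $w$, $f_i$ and $\mu=\mu(\xi)$. In that case
\begin{align*}
\big||s(\xi)|-|S(\xi)|\big|&\le2\big||u_\theta|-|w|\big|+3|w|\dist(\phi_\theta,f_i)\le140\,\mu(\xi),\\
|s(\xi)-S(\xi)|&\le2|u_\theta-w|+3|w|\dist(\phi_\theta,f_i)\le720\,d\,\mu(\xi).
\end{align*}
If $\xi=f_i$, then $|v_i|\le2|w|$, and so $|v_i|\dist(\phi_\theta,f_i)\le80\,\mu(f_i)$.
\end{proof}

\begin{lemma}[Many stages]\label{lem:many}
For any constant $c$, we can choose $R=O(\log M^d)$ so that the following hold with probability at least $1-(100k)^{-c}$.
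\begin{description}
\item[Property I:] Every $\xi\in\mathcal{L}$ has $\big|H(\xi)-|S(\xi)|\big|\le\eps(\xi)$ and $|V(\xi)-S(\xi)|\le9d\,\eps(\xi)$.
\item[Property II:] For every $i\in[k]$, some $\xi_i\in\mathcal{L}$ has $|v_i|\dist(\xi_i,f_i)\le\eps(f_i)$.
\end{description}
\end{lemma}
\begin{proof}
The last $R$ stages are independent of $\mathcal{L}$. By Lemmas~\ref{lem:stage} and~\ref{lem:median}, Property~I fails with probability at most $2(RM^d+k)e^{-R/8}$. By Lemma~\ref{lem:stage}, Property~II fails with probability at most $k\cdot10^{-R}$. It remains to recall that $M^d\ge100k$.
\end{proof}

\subsection{Selecting the peaks}

Define the \emph{signal-to-noise ratio} of the $i$-th tone as
\[
\rho_i:=|v_i|\,\Big/\sup_{\|\xi-f_i\|_2\le\eta}\mu(\xi).
\]
Lemma~\ref{lem:noise} shows that $\rho_i\ge|v_i|/(13\N)$.

\begin{theorem}[Tone estimation]\label{thm:tone}
Let $\ell=\lceil\log_2(2k/\delta)\rceil$, $L=\lceil\log_2(2+FT)\rceil$ and $T\ge600\,d^{1.5}\ell/\eta$. The procedure \textsc{Recover} takes
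\[
(2d)^{O(d)}\cdot k\,\ell^d\log(k\ell)\cdot L\log L
\]
non-adaptive samples. Its running time obeys the same bound with one more factor $\log(k\ell)$. For any constant $c$ fixed in advance, with probability at least $1-(100k)^{-c}$ its output can be indexed as $\{(v_i',f_i')\}_{i\in[k]}$ so that the following hold.
\begin{description}
\item[Property I (amplitudes):] $|v_i-v_i'|\lesssim d\,\N$ for every $i\in[k]$.
\item[Property II (frequencies):] Whenever $|v_i|>6000\,\N$,
\[
\|f_i-f_i'\|_2\lesssim\frac{\sqrt d}{\rho_iT}\lesssim\frac{\sqrt d\,\N}{T|v_i|}.
\]
\item[Property III (total error):] $\displaystyle\sum_{i\in[k]}\big\|v_i'\,\e(f_i'\cdot t)-v_i\,\e(f_i\cdot t)\big\|_T^2\lesssim d^2\N^2$.
\item[Property IV (separation):] $\|f_i'-f_j'\|_2\ge\eta/2$ for all $i\ne j$.
\end{description}
\end{theorem}

\begin{proof}
Property~IV holds by construction. Assume the event of Lemma~\ref{lem:many}; the rest of the analysis is deterministic.

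{\bf Indexing.} Each tent contains at most one accepted point. If the $i$-th tent contains one, call it $f_i'$. Give the remaining indices to the remaining accepted points in any order, and put $v_i'=V(f_i')$. No $f_i'$ lies in a tent other than the $i$-th. So $S(f_i')=v_i(1-\dist(f_i',f_i))$, and
\begin{equation}\label{eq:loss}
|v_i|\dist(f_i',f_i)=|v_i|-|S(f_i')|=|v_i-S(f_i')| .
\end{equation}

{\bf The main inequality.} Call $i$ \emph{heavy} if $|v_i|>\eps(f_i)$. For heavy $i$, the point $\xi_i$ of Lemma~\ref{lem:many} lies in the $i$-th tent, and $|S(\xi_i)|\ge|v_i|-\eps(f_i)$. We choose an accepted point $z_i$ with
\[
H(z_i)\ge H(\xi_i)\qquad\text{and}\qquad|S(z_i)|\le|S(f_i')| .
\]
If the loop stops before reaching $\xi_i$, take $z_i=f_i'$. Otherwise let $z_i$ be $\xi_i$ itself if it is accepted, and an accepted point that causes its rejection if not. In these latter cases $\|z_i-f_i\|_2<0.51\eta$, so $z_i$ lies in no tent other than the $i$-th. Hence $z_i=f_i'$ or $S(z_i)=0$, as required. Now
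\[
|v_i|-\eps(f_i)-\eps(\xi_i)\;\le\;H(\xi_i)\;\le\;H(z_i)\;\le\;|S(f_i')|+\eps(z_i),
\]
where the first and last steps use Property~I of Lemma~\ref{lem:many}. By \eqref{eq:loss}, every heavy $i$ satisfies
\begin{equation}\label{eq:main}
|v_i|\dist(f_i',f_i)\le\eps(f_i)+\eps(\xi_i)+\eps(z_i).
\end{equation}
If $i$ is not heavy, the left side is at most $\eps(f_i)$.

{\bf Summation.} A ball with center $z$ and radius $0.51\eta$ contains at most two true frequencies. Indeed, any three points $p_1,p_2,p_3$ in it have
\[
\sum_{a<b}\|p_a-p_b\|_2^2\le3\sum_a\|p_a-z\|_2^2<3\eta^2 .
\]
So an accepted point equals $z_i$ for at most three indices $i$. The true frequencies, the points $\xi_i$ with $i$ heavy, and the accepted points form three $\eta/2$-separated sets of at most $k$ points. By Lemma~\ref{lem:noise}, the sum of $\eps^2$ over each of them is $O(\N^2)$. Thus \eqref{eq:main} gives $\sum_i|v_i|^2\dist(f_i',f_i)^2\lesssim\N^2$.

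By \eqref{eq:loss} and Lemma~\ref{lem:many}, we also have $|v_i-v_i'|\le|v_i|\dist(f_i',f_i)+9d\,\eps(f_i')$. Therefore
\begin{equation}\label{eq:total}
\sum_{i\in[k]}D_i^2\lesssim d^2\N^2,\qquad\text{where }D_i:=|v_i-v_i'|+d\,|v_i|\dist(f_i',f_i).
\end{equation}

{\bf Properties I and III.} Let $E_i(t):=v_i'\,\e(f_i'\cdot t)-v_i\,\e(f_i\cdot t)$. For $\|t\|_\infty\le2T$,
\begin{equation}\label{eq:pointwise}
|E_i(t)|\le|v_i-v_i'|+|v_i|\cdot\big|\e((f_i'-f_i)\cdot t)-1\big|\le4\pi D_i .
\end{equation}
Both properties now follow from \eqref{eq:total}.

{\bf Property II.} We have $\eps\le1820\,\N$ everywhere. If $|v_i|>6000\,\N$, then $i$ is heavy and \eqref{eq:main} forces $\dist(f_i',f_i)<1$. So $\xi_i$ and $z_i$ are both within $\ell_2$-distance $\eta$ of $f_i$. Applying \eqref{eq:main} again gives $T\|f_i'-f_i\|_\infty\le420/\rho_i$.

{\bf Sample complexity and running time.} The $2R$ stages make $O(RdL\log(dL))$ calls to \textsc{HashToBins}, each with at most $M^d$ samples. The estimates take $O(d^2R\,|\mathcal{L}|)$ time, where $|\mathcal{L}|\le RM^d+k$. For the final loop, sort $\mathcal{L}$ and store the accepted points in a balanced search tree, keyed by their cells in a grid of side $\eta/(4\sqrt d)$. A cell holds at most one accepted point, and each test inspects $(2d)^{O(d)}$ cells. Substituting $M^d\le(2d)^{O(d)}k\ell^d$ and $R=O(\log M^d)$ gives both bounds.
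\end{proof}

\begin{remark}[Comparison of the costs]\label{rem:cost}
Let $\lambda=\log_2(4+F/\eta)$. The bounds stated in \cite{jls23} are $(2d)^{O(d)}k\ell^{d+1}\lambda\log\lambda$ samples and $(2d)^{O(d)}k\ell^{O(d)}\lambda\log\lambda$ time. Theorem~\ref{thm:tone} implies them whenever $T\eta\le\poly(d,k,\ell)$, which includes both duration thresholds of that paper. To check this, ignore factors $\poly(d)$. Separation gives $k\le(1+2\sqrt dF/\eta)^d$, so $L$ and $\log(k\ell)$ are both $O(\lambda+\log\ell)$. Also $\log(k\ell)=O(\ell)$. Hence $\log(k\ell)\,L\log L$ is $O(\ell\lambda\log\lambda)$ if $\log\ell\le\lambda$, and is $O(\log^3\ell)=O(\ell)$ otherwise.

For larger $T$, the count in \cite[Section~6]{jls23} contains the factor $\log(FT)$, as ours does. This factor is unavoidable. Take $k=d=1$, and let $x(t)$ be $\e(ft)$ rounded to the nearest $p$-th root of unity. If $p$ and $1/\delta$ are large constants, the frequency guarantee requires telling apart $\Omega(FT)$ values of $f$. But an algorithm with fixed coins and $s$ samples has at most $p^s$ possible outputs.
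\end{remark}

\begin{remark}[Comparison of the errors]\label{rem:snr}
Properties I--IV correspond to the four properties in \cite{jls23}, where the factors $d$, $\sqrt d$ and $d^2$ are $d^{2.5}$, $d^2$ and $d^5$. That paper defines the signal-to-noise ratio through the bins of its algorithm, and we define it through ours. The second bound in Property~II is the algorithm-independent form used in \cite{ps15}. The restriction to $|v_i|\gtrsim\N$ is needed for any algorithm, since the noise may cancel a smaller tone exactly.
\end{remark}

\section{Converting tone estimation into signal estimation}\label{sec:convert}

The errors $E_i$ are noticeably correlated on $[0,T]^d$ because the cube has sharp edges. We bound their sum in a smoothed window, in which almost all correlations are below $2^{-\ell}$.

\begin{theorem}[Signal reconstruction]\label{thm:signal}
In the setting of Theorem~\ref{thm:tone}, and on the same event, the signal $x'(t):=\sum_{i\in[k]}v_i'\,\e(f_i'\cdot t)$ satisfies $\|x'-x\|_T^2\lesssim d^2\N^2$.
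\end{theorem}
\begin{proof}
Let $t=t_0+t_1+\dots+t_\ell$ with independent summands, where $t_0$ is uniform in $[-m,T+m]^d$ and the others are uniform in $[-m/\ell,m/\ell]^d$. Then $\|t\|_\infty\le2T$. On $[0,T]^d$ the density of $t$ equals $(T+2m)^{-d}\ge T^{-d}/2$. Hence
\begin{equation}\label{eq:expand}
\|x'-x^*\|_T^2\le2\E_t\Big|\sum_{i\in[k]}E_i(t)\Big|^2\le2\sum_{i,j\in[k]}\Big|\E_t\big[E_i(t)\overline{E_j(t)}\big]\Big| .
\end{equation}
If $\|\Delta\|_2\ge\eta/4$, then $m/\ell\ge6\sqrt d/\eta$ gives
\begin{equation}\label{eq:decay}
\big|\E_t[\e(\Delta\cdot t)]\big|\le\big(2\pi\|\Delta\|_\infty\,m/\ell\big)^{-\ell}\le2^{-\ell}\le\delta/k .
\end{equation}

Call distinct indices $i,j$ \emph{neighbors} if $\|f_i-f_j'\|_2<\eta/4$ or $\|f_i'-f_j\|_2<\eta/4$. Both sets of frequencies are $\eta/2$-separated, so each index has at most two neighbors. By \eqref{eq:pointwise} and $2D_iD_j\le D_i^2+D_j^2$, the diagonal terms and the pairs of neighbors contribute $O(\sum_iD_i^2)$ to \eqref{eq:expand}.

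For every other pair, \eqref{eq:decay} applies to all four terms of $E_i\overline{E_j}$. The sum over these pairs is at most
\[
\frac\delta k\Big(\sum_{i\in[k]}(|v_i|+|v_i'|)\Big)^2\le\delta\sum_{i\in[k]}(2|v_i|+D_i)^2\lesssim\N^2+\sum_{i\in[k]}D_i^2 ,
\]
where the first step uses Cauchy--Schwarz and $|v_i'|\le|v_i|+D_i$. So \eqref{eq:total} gives $\|x'-x^*\|_T^2\lesssim d^2\N^2$. The theorem follows because $\|x^*-x\|_T\le\N$.
\end{proof}

\section{Conclusion and future directions}\label{sec:conclusion}

We have derived the theorem of Jin, Liu and Song from point queries to a tent-smoothed spectrum and one greedy pass. Two questions raised in \cite{jls23} are not settled by this argument.

\medskip\noindent{\bf Approximation ratio.}
Our squared error is $O(d^2\N^2)$. The factor $d^2$ arises only when a coordinate-wise frequency error is converted into a phase error on $[0,T]^d$. We do not know how to remove it while keeping the proof short.

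\medskip\noindent{\bf Sample complexity.}
The exponential dependence on $d$ in the sample bound comes from the support of the product filter. Avoiding it would require a different construction of the bins in Section~\ref{sec:hash}.

\end{document}
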